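\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Log}{Log}

\title{Two-component Yang-Baxter maps and the variation of the action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Kels, which states that the two-component maps generated by classical R-matrices satisfy the functional Yang-Baxter equation, in its usual or entwining form, if and only if the R-matrices satisfy the classical Yang-Baxter equation. Each side of the classical equation is treated as the action of the corresponding composition of maps, and both implications are read off from the variation of this action. The proof also covers the case where the constraints of the classical equation make the boundary variables dependent.
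\end{abstract}

\section{Introduction}

The star-triangle relation is a basic integrability condition for lattice models of statistical mechanics \cite{Baxter}. It implies a vertex form of the Yang-Baxter equation, for an R-matrix made from four Boltzmann weights. In the quasi-classical limit the product of weights becomes a sum of Lagrangians, called a classical R-matrix, and the Yang-Baxter equation becomes an equality between the critical values of two actions. A different version of the Yang-Baxter equation is the set-theoretical one \cite{Drinfeld}, whose solutions are called Yang-Baxter maps \cite{Veselov}.

These two subjects were connected by Kels \cite{Kels}, following work of Bazhanov and Sergeev on quantum groups \cite{BS}. From the derivatives of two classical R-matrices he constructed maps $R,U\colon X\times X\to X\times X$, with $X=\mathbb{CP}^1\times\mathbb{CP}^1$, and considered the equations
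\begin{align}
R_{jk}\circ R_{ik}\circ R_{ij}&=R_{ij}\circ R_{ik}\circ R_{jk},\label{FYBE1}\\
U_{jk}\circ U_{ik}\circ R_{ij}&=R_{ij}\circ U_{ik}\circ U_{jk}.\label{FYBE2}
\end{align}
Here the subscripts indicate the factors of $X\times X\times X$ on which a map acts, and the parameters are suppressed. The second equation is of entwining type \cite{KP}. His main theorem \cite[Theorem 3.3]{Kels} says that these equations hold exactly when the classical R-matrices satisfy the corresponding classical Yang-Baxter equations. The original proof, which is the only one known to the present author, writes out twelve derivative equations and then identifies the variables on the two sides one map at a time.

The purpose of this paper is to replace that computation with one identity. A solution of the constraints on either side of the classical equation is a trajectory of the corresponding composition of maps. For a left and a right trajectory with the same initial and final positions $x,x''$, the difference of the two actions varies according to
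\begin{equation}\label{idea}
d(\A_l-\A_r)=(p_l-p_r)\cdot dx-(p''_l-p''_r)\cdot dx'',
\end{equation}
where $p_l,p_r$ and $p''_l,p''_r$ are the initial and final momenta. Up to constants and branches of logarithms, the classical equation says that this one-form vanishes, and the functional equation says that its coefficients vanish. If $x$ and $x''$ are independent these are the same statement. Such independence is implicit in \cite{Kels}, where the classical equation is differentiated with respect to $x$ and $x''$. One further paragraph will show that it need not be assumed.

The ideas used here come from classical mechanics. The formula for the variation of the action, and the rule that generating functions add under composition, are standard \cite{Arnold,GS}. So is the description of a Lagrangian submanifold as a shifted conormal bundle \cite{BW}, which underlies the dependent case. The closest earlier argument is that of Suris \cite[Theorems 6 and 7]{Suris}, who related commutativity of symplectic maps to constancy of the action around a square, in the setting of the closure relation of Lobb and Nijhoff \cite{LN}. Lagrangian submanifolds were used as classical R-matrices by Weinstein and Xu \cite{WX}, and the generating function of a Yang-Baxter map was obtained from a quantum R-matrix in \cite{BS}. No result of these works or of \cite{Kels} is needed in the proof.

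As in \cite{Kels}, CYBE stands for {\it classical Yang-Baxter equation} and FYBE for {\it functional Yang-Baxter equation}. Section \ref{sec:CYBE} defines the CYBE and illustrates it with an example. Section \ref{sec:YBM} defines the maps and proves the theorem.

\section{Classical R-matrices and Yang-Baxter equations}\label{sec:CYBE}

This section recalls the equations of \cite[Section 2.2]{Kels}. The parameters $\bu,\bv,\bw\in\C^2$ are fixed throughout. All variables are generic, so that branch cuts and singularities of the functions and maps involved are avoided.

\subsection{Classical R-matrices}

The first classical R-matrix is built from two analytic functions $\lag$ and $\overline{\lag}$ as
\begin{equation}\label{Rmat}
\begin{split}
R_{\bu\bv}(x_i,x_j;x'_i,x'_j)={}&\overline{\lag}_{u_1-v_1}(x'_i,x_j)+\overline{\lag}_{u_2-v_2}(x_i,x'_j)\\
&+\lag_{u_1-v_2}(x_i,x_j)+\lag_{u_2-v_1}(x'_i,x'_j).
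\end{split}
\end{equation}
The second, $U_{\bu\bv}$, has the same form with functions $\Lambda,\overline{\Lambda}$ in place of $\lag,\overline{\lag}$. The two arguments before the semicolon will be called inputs, and the other two outputs.

In the construction of the maps, the derivatives with respect to variables with a given label $J\in\{i,j,k\}$ are either exponentiated or used as they are. The label is called multiplicative or additive accordingly. For quantities with label $J$, the notation $a\equiv a'$ means $a-a'\in2\pi\ii\mathbb{Z}$ in the multiplicative case, and $a=a'$ in the additive case. For vectors it is applied to each component.

\subsection{Classical Yang-Baxter equations}

Let $x=(x_i,x_j,x_k)$, and define $x''$, $x^{(l)}$, $x^{(r)}$ similarly. The components of $b=(x,x'')\in\C^6$ are the boundary variables, and those of $x^{(l)}$ and $x^{(r)}$ are the interior variables. The two actions are
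\begin{equation}\label{actions}
\begin{split}
\A_l&=R_{\bu\bv}(x_i,x_j;x^{(l)}_i,x^{(l)}_j)+U_{\bu\bw}(x^{(l)}_i,x_k;x''_i,x^{(l)}_k)+U_{\bv\bw}(x^{(l)}_j,x^{(l)}_k;x''_j,x''_k),\\
\A_r&=U_{\bv\bw}(x_j,x_k;x^{(r)}_j,x^{(r)}_k)+U_{\bu\bw}(x_i,x^{(r)}_k;x^{(r)}_i,x''_k)+R_{\bu\bv}(x^{(r)}_i,x^{(r)}_j;x''_i,x''_j).
\end{split}
\end{equation}
This is type (2a) in the terminology of \cite{Kels}, and type (1a) is the special case $U=R$. For $s=l$ or $s=r$, a point $(b,x^{(s)})$ that satisfies the three constraints
\begin{equation}\label{constraints}
\frac{\partial\A_s}{\partial x^{(s)}}\equiv0
\end{equation}
will be called a left or right solution. The solutions on each side form a six-dimensional manifold, as will be seen from Proposition \ref{prop:traj}.

There may be several solutions with the same $b$, and the CYBE compares corresponding ones. In \cite[Proposition 2.2]{Kels} the correspondence is a reversible sequence of star-triangle moves. In general, let a {\it pairing} be a biholomorphic map, from an open set of left solutions onto an open set of right solutions, that leaves $b$ unchanged. To allow for branches of logarithms, the CYBE is required only up to a term
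\begin{equation}\label{term}
T=C+2\pi\ii\sum_{Y}n_Y Y,
\end{equation}
where $C$ is a constant, $Y$ runs over the twelve variables, and the $n_Y$ are integers that vanish for additive labels.

The R-matrices are thus a {\it solution of the CYBE} if, near each generic left solution, there is a pairing and a term \eqref{term} such that $\A^{YB}=\A_l-\A_r-T$ satisfies
\begin{equation}\label{CYBE}
\A^{YB}=0,\qquad \frac{\partial\A^{YB}}{\partial x^{(l)}}=\frac{\partial\A^{YB}}{\partial x^{(r)}}=0
\end{equation}
on paired solutions. Nothing is assumed about the derivatives with respect to $b$.

\subsubsection{Example}

The following example is not used in the proof, but it shows why the CYBE must be read with a pairing. Take all labels to be additive, and let
\begin{align*}
R_{\bu\bv}={}&(u_1-v_2)\Log(x_i-x_j)-(u_2-v_2)\Log(x_i-x'_j)\\
&-(u_1-v_1)\Log(x'_i-x_j)+(u_2-v_1)\Log(x'_i-x'_j),\\
U_{\bu\bv}={}&(x_i-x'_i)(x'_j-x_j).
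\end{align*}
These generate the maps $R1$ and $U1b$ of \cite[Appendix A]{Kels}. The constraints for $x^{(l)}_k$ and $x^{(r)}_k$ say that
\[
x^{(l)}_J=x''_J-t,\qquad x^{(r)}_J=x_J+t',\qquad J\in\{i,j\},
\]
for some $t,t'$. Since $R_{\bu\bv}$ is translation invariant, $\A_l=V(t)$ and $\A_r=V(t')$, where
\[
V(t)=R_{\bu\bv}(x_i,x_j;x''_i-t,x''_j-t)-t(x''_k-x_k).
\]
The other four constraints determine $x^{(l)}_k$ and $x^{(r)}_k$, and require both $t$ and $t'$ to be roots of
\[
\frac{dV}{dt}=\frac{u_1-v_1}{x''_i-x_j-t}-\frac{u_2-v_2}{x_i-x''_j+t}-(x''_k-x_k)=0.
\]
There are two roots. The pairing $t'=t$ gives $\A_l=\A_r$, so the CYBE holds. If different roots are chosen, then $\A_l-\A_r$ is not constant, because its derivative with respect to $x_k$ is $t-t'\neq0$.

\section{Equivalence of the classical and functional equations}\label{sec:YBM}

\subsection{Maps generated by classical R-matrices}

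The maps of \cite[Section 3.2]{Kels} act on variables $\bxi_J=(y_J,z_J)\in X$. These are given in terms of a position $x_J$ and a momentum $p_J$ by
\[
y_J=f_J(x_J),\qquad z_J=\begin{cases}e^{p_J}&\text{if $J$ is multiplicative,}\\ p_J&\text{if $J$ is additive.}\end{cases}
\]
For \eqref{FYBE2} the changes of variables are $f_i=f_j=f$ and $f_k=g$, and for \eqref{FYBE1} also $g=f$. A branch of the inverse of each $f_J$ is fixed, so that $y_J$ determines $x_J$. The map $R_{ij}\colon(\bxi_i,\bxi_j)\mapsto(\bxi'_i,\bxi'_j)$ is defined by
\begin{equation}\label{map}
p_J\equiv\frac{\partial R_{\bu\bv}}{\partial x_J},\qquad p'_J\equiv-\frac{\partial R_{\bu\bv}}{\partial x'_J},\qquad J\in\{i,j\}.
\end{equation}
The other maps in \eqref{FYBE1} and \eqref{FYBE2} are defined in the same way from their R-matrices, with the parameters $\bu,\bv,\bw$ attached to the labels $i,j,k$.

In this construction $f$ and $g$ are chosen so that the equations for $z_i$ and $z_j$ are fractional-linear in $y'_j$ and $y'_i$ respectively. Hence \eqref{map} has a unique solution, which depends analytically on $(\bxi_i,\bxi_j)$. As in \cite{Kels}, the resulting maps are regarded as birational.\footnote{A fractional-linear change of $z$, with coefficients depending on $x$, is allowed here and does not affect the proof. This accommodates the square roots that come from inverting an even function $f$. In that situation $x\mapsto-x$ acts as $z\mapsto1/z$, and $z$ may be replaced by the invariant $f'(x)(z-1)/(z+1)$.}

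\subsection{Trajectories and the FYBE}

Write $\bxi=(\bxi_i,\bxi_j,\bxi_k)$ and $p=(p_i,p_j,p_k)$, and denote the two sides of \eqref{FYBE2} by
\[
F_l=U_{jk}\circ U_{ik}\circ R_{ij},\qquad F_r=R_{ij}\circ U_{ik}\circ U_{jk}.
\]

\begin{prop}\label{prop:traj}
For $s\in\{l,r\}$, one has $F_s(\bxi)=\bxi''$ if and only if there is an $x^{(s)}$ such that
\begin{equation}\label{traj}
p\equiv\frac{\partial\A_s}{\partial x},\qquad \frac{\partial\A_s}{\partial x^{(s)}}\equiv0,\qquad p''\equiv-\frac{\partial\A_s}{\partial x''}.
\end{equation}
The point $x^{(s)}$ is then unique and depends analytically on $\bxi$.
\end{prop}

\begin{proof}
The terms of $\A_s$ in \eqref{actions} generate the three factors of $F_s$, in the order in which they act. Each label $J$ occurs in exactly two terms. The earlier term has input $x_J$ and output $x^{(s)}_J$, and the later one has input $x^{(s)}_J$ and output $x''_J$. By \eqref{map}, the middle equation of \eqref{traj} says that the momentum leaving the earlier factor is the momentum entering the later one. The outer equations are those of \eqref{map} for $p_J$ and $p''_J$. Thus \eqref{traj} is the system defining the three factors, with the intermediate momenta eliminated, and $x^{(s)}$ consists of the intermediate positions.
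\end{proof}

A left or right solution is therefore a trajectory from an initial point $\bxi$ to a final point $\bxi''=F_s(\bxi)$, and $\bxi$ is a system of coordinates on the solutions. The two endpoints are specified by $b$ and
\[
P_s=\frac{\partial\A_s}{\partial b}\equiv(p,-p'').
\]

\begin{theorem}[Kels]\label{thm:main}
The maps defined by \eqref{map} satisfy the FYBE \eqref{FYBE1} if and only if $R_{\bu\bv}$ is a type-(1a) solution of the CYBE. They satisfy the FYBE \eqref{FYBE2} if and only if $R_{\bu\bv}$ and $U_{\bu\bv}$ are a type-(2a) solution of the CYBE.
\end{theorem}

\begin{proof}
The first statement is the case $U=R$, $g=f$ of the second.

Suppose that $F_l=F_r$, and pair the left and right solutions that have the same initial point. They also have the same final point, so they share $b$, and $P_l\equiv P_r$. Together with \eqref{constraints}, this shows that all twelve partial derivatives of $\A_l-\A_r$ are $\equiv0$ on paired solutions. By continuity they are locally constant, and they may be taken as the coefficients $2\pi\ii n_Y$ of $T$. Then every partial derivative of $\A^{YB}$ vanishes on paired solutions. Hence $\A^{YB}$ is locally constant there, and a suitable $C$ gives \eqref{CYBE}.

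\medskip

Conversely, suppose that \eqref{CYBE} holds on an open set $M$ of paired solutions. Absorb the part of $T$ containing $x^{(r)}$ into $\A_r$, and the rest into $\A_l$. This does not affect \eqref{traj}. Now $\A_l=\A_r$ on $M$ and the interior derivatives vanish, so the chain rule gives
\begin{equation}\label{variation}
P_l\cdot db=d\A_l=d\A_r=P_r\cdot db\qquad\text{on }M.
\end{equation}
If the six boundary variables are independent on $M$, it follows that $P_l=P_r$. Paired solutions then have the same initial point and the same final point, which is the statement $F_l=F_r$.

\medskip

It remains to allow for dependent boundary variables. By the constant rank theorem, $M$ may be shrunk so that $b$ is a submersion with connected fibres onto a submanifold $B\subset\C^6$, of dimension $m$ say. By \eqref{variation}, $\A_l$ is constant on the fibres, so $\A_l=W(b)$ for a function $W$ on $B$. On the fibre over $b$, \eqref{variation} then says that both $P_l$ and $P_r$ take values in the affine space
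\[
N_b=\{P\in\C^6:\ P\cdot v=dW(v)\text{ for all $v$ tangent to $B$ at $b$}\}.
\]
This space and the fibre both have dimension $6-m$. The map $P_l$ is injective on the fibre, since $b$ and $P_l$ determine $\bxi$, so its values fill an open subset of $N_b$. At fixed $b$, the equations $\bxi''=F_l(\bxi)$ cleared of denominators are polynomial in $z,z''$, and so entire in $P=(p,-p'')$. They hold on that open subset, hence on all of $N_b$, and in particular at the values of $P_r$. Thus $F_r(\bxi)=F_l(\bxi)$ at the generic initial points of the right solutions in $M$. These points fill an open set, so the rational maps $F_l$ and $F_r$ coincide.
\end{proof}

\begin{remark}
In \cite{Kels} the six equations $\partial\A^{YB}/\partial b=0$ are treated as coming with the CYBE. The theorem holds with that convention too. The first part of the proof establishes these equations, and in the converse they give $P_l=P_r$ directly. With that convention, or with independent boundary variables, the last paragraph of the proof can be omitted. Rationality is then not used, because $M$ may be taken around any generic left solution.
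\end{remark}

\begin{remark}
The four-term form \eqref{Rmat} enters only through the solvability of \eqref{map}. The same proof therefore applies to the types (1b) and (2b) of \cite{Kels}, to three different R-matrices in \eqref{actions}, and to positions $x_J\in\C^n$, provided that \eqref{map} defines birational maps.
\end{remark}

\section{Summary}

Kels's equivalence between the CYBE and the FYBE has been proved in both directions, for both the usual and the entwining equations. Proposition \ref{prop:traj} identifies the solutions of the constraints with trajectories, and the theorem then follows from the variation \eqref{variation} of their actions. No intermediate variable on one side has to be computed from those on the other. The chain rule suffices when the boundary variables are independent, and the constant rank and identity theorems settle the remaining case.

\end{document}
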